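\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,enumitem,bm}
\usepackage[margin=28mm]{geometry}

\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\Sh}{\mathcal{S}_h}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bth}{\bar\theta}
\newcommand{\bQ}{\bar Q}
\newcommand{\tv}{\tilde v}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\ls}{\lesssim}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
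\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp interface limits of a FE/SAV scheme for a Caginalp phase field model and the optimal time step condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalar auxiliary variable (SAV) schemes for phase field models are energy stable for every time step $\tau$. We ask which free boundary problem such a scheme solves when the interface width $\eps$ is small. For the finite element/SAV scheme of Jin, Lam and Ye for a Caginalp model of stereolithography, on sufficiently fine meshes, we prove that the discrete solutions and their energies converge to a given smooth moving solution of the Stefan problem with surface tension and kinetic undercooling if and only if $\tau/\eps^2\to0$. The error is $O(\eps+\tau/\eps^2)$. If $\tau/\eps^2$ tends to a number in $(0,\frac12)$, then even the position of the front is wrong in the limit. We identify the problem that is solved instead, and prove convergence to its smooth solutions with a rate. It is a Stefan problem whose surface tension and kinetic coefficient depend on the whole history of the front and on the arbitrary constant in the definition of the auxiliary variable.
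\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a rectangular box and let $\Omega_T=\Omega\times(0,T)$. This paper concerns the numerical approximation, for small $\eps>0$, of the system
\begin{subequations}\label{model}
\begin{align}
\eps\pd_t\vp&=\eps\Delta\vp-\tfrac1\eps W'(\vp)+\gamma\theta\Psi'(\vp),\label{model:1}\\
\pd_t\theta+\gamma\Psi'(\vp)\pd_t\vp&=\Delta\theta+f,\label{model:2}\\
\bm 0&=\div\big(\mathbb{C}(\vp)(\mathcal{E}(\bu)-\mathcal{E}_c(\vp)+\beta(\theta-\theta(0))\mathbb{I})\big)\label{model:3}
\end{align}
\end{subequations}
in $\Omega_T$, with homogeneous Neumann conditions for $\vp,\theta$ and homogeneous Dirichlet conditions for $\bu$. It was proposed by Jin, Lam and Ye \cite{JLY} as a model of stereolithography. The phase field $\vp$ is near $-1$ in the liquid resin and near $1$ in the cured gel, $\theta$ is the temperature relative to its critical value, $f$ is the heat supplied by the laser, and $\bu$ is the displacement. The potential $W$ is the quartic double well, and $\Psi$ interpolates between $0$ and $1$. We have normalized the surface tension coefficient and the specific heat. The relaxation parameter is taken equal to $\eps$, which is the scaling in which fronts move at speeds of order one.

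Equations \eqref{model:1}-\eqref{model:2} form a Caginalp system \cite{Cag}, and for $\gamma=0$ the first is the Allen--Cahn equation. The limit $\eps\to0$ of such systems is the Stefan problem with surface tension and kinetic undercooling \cite{CagChen,Soner},
\begin{equation}\label{stefan}
\pd_t(\theta+\gamma\chi)=\Delta\theta+f\ \text{ in }\Omega_T,\qquad \sigma(V+H)=\gamma\theta\ \text{ on }\Gamma(t).
\end{equation}
Here $\chi$ is the indicator function of the gel, $\Gamma$ is its boundary, $V$ and $H$ are the normal velocity and the mean curvature of $\Gamma$, and $\sigma=2\sqrt2/3$.

In \cite{JLY} the system is discretized by finite elements (FE) and the scalar auxiliary variable (SAV) method of Shen, Xu and Yang \cite{SAV1,SAV2}. The scheme is linear, it dissipates a modified energy for every time step $\tau$, and at fixed $\eps$ its error is $O(h^2+\tau)$. The purpose of a simulation, however, is to locate a thin front, and estimates at fixed $\eps$ do not say how small $\tau$ must be for that. Since the attraction of the SAV method is that it needs no step size restriction for stability, this is a basic question about the method.

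Two lines of work bear on it. The first gives error bounds that are polynomial in $1/\eps$ by means of spectral estimates. We mention Feng and Prohl \cite{FP} for an implicit scheme for the Caginalp system, and Ma, Qiu and Yang \cite{MQY} for a SAV scheme for the Cahn--Hilliard equation. These results give sufficient conditions, in which $\tau$ is bounded by a high power of $\eps$. The second line shows that energy stability does not imply accuracy. Convex splitting delays the dynamics \cite{XLWB,DOSW}, and the accuracy of several schemes for small $\eps$ is studied by formal asymptotics in \cite{CLPW}. For SAV schemes, large steps can reverse the direction of motion of nearly homogeneous states \cite{LW}, and steady states solve a modified equation \cite{BPA}. The gap between the auxiliary variable and the quantity it represents has motivated several variants \cite{JZZ,CWZ}. Metzger \cite{Metzger} traced this gap to a second order Taylor term in the stochastic setting. To our knowledge, neither the optimal step size condition nor the sharp interface limit of a SAV scheme has been determined before.

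We put $\kappa=\tau/\eps^2$ and prove the following, for smooth fronts and sufficiently fine meshes.
\begin{enumerate}[label=(\roman*)]
\item The scheme approximates the solution of \eqref{stefan} with error $O(\eps+\tau/\eps^2)$, and the term $\tau/\eps^2$ cannot be improved (Theorem \ref{thm:err} and Remark \ref{rem:sharp}).
\item If $\kappa\to\bk>0$, the scheme approximates a different free boundary problem, with the interface law
\[
\sigma\sqrt{\rho}\,\big[(1+\tfrac25\bk\rho)V+H\big]=\gamma\theta .
\]
The factor $\rho(t)\ge1$ solves an ordinary differential equation driven by $\int_{\Gamma}V^2$. We prove this with a rate, as long as $2\bk\rho<1$ (Theorem \ref{thm:err}). Once the front has moved, $\rho$ never returns to $1$, so the error persists even if the front comes to rest.
\item Among all scalings of $\tau$ and $\eps$, convergence in energy to a moving solution of \eqref{stefan} holds if and only if $\tau/\eps^2\to0$. If $\kappa\to\bk\in(0,\frac12)$, the front itself fails to converge (Theorem \ref{thm:nec}).
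\end{enumerate}

The proof builds on the relative entropy method of Fischer, Laux and Simon \cite{FLS} for the Allen--Cahn equation. Three additions are needed. First, at $\tau\sim\eps^2$ the truncation error is as large as the physical terms, and we show that its effect, beyond the change of the interface law, is a time derivative of a small quantity. Second, the auxiliary variable changes the interface width by a factor that must be found together with the solution, which leads to an indefinite correction of the relative entropy. Third, the limit temperature has a kink on $\Gamma$. Fischer and Hensel \cite{FH} compensate for such a kink in two-phase flow by a corrector; we use this idea with a corrector that is estimated by maximal functions.

Some questions are left open. When $2\bk\rho\geq1$ we prove non-convergence in energy but do not identify the limit. We work only while the limit front is smooth. Our mesh condition is polynomial but crude, and only the condition on $\tau$ is claimed to be optimal.

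Section \ref{sec:model} introduces the limit problem, and Section \ref{sec:numer} the scheme and its stability estimates. The relative energy is studied in Section \ref{sec:rel}. The error estimates are proved in Section \ref{sec:error}, and the necessity of the step size condition in Section \ref{sec:nec}.

\section{The limit problem}\label{sec:model}
Throughout we take
\[
W(y)=\tfrac14(1-y^2)^2,\qquad g(y)=\tfrac1{\sqrt2}(1-y^2)_+,\qquad \sigma=\int_{-1}^1g,\qquad \Psi(y)=\frac1\sigma\int_{-1}^yg .
\]
Thus $1-\Psi$ is the cubic interpolation function $P$ proposed in \cite{JLY}. We have $W=\frac12g^2+W_o$, where $W_o=W\mathbf 1_{\{|y|>1\}}$. The profile $\Theta(z)=\tanh(z/\sqrt2)$ solves $\Theta'=g(\Theta)$. A direct computation gives
\begin{equation}\label{Xi}
\Xi(y):=\int_{-1}^yg\,\big(W''+\tfrac25\big)=-\tfrac{6\sqrt2}{5}\,yW(y)\mathbf 1_{\{|y|\le1\}},\qquad\text{so that}\quad\int_{-1}^1gW''=-\tfrac25\sigma .
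\end{equation}

Let $G(t)\subset\subset\Omega$ be open sets whose boundaries $\Gamma(t)$, $t\in[0,T]$, form a smooth family of closed hypersurfaces of area $|\Gamma(t)|$. We write $\chi=\mathbf 1_{G(t)}$ and let $s(x,t)$ be the signed distance to $\Gamma(t)$, positive in $G(t)$. On $\Gamma$ we put $V=\pd_ts$ and $H=-\Delta s$, so that $\ddt|\Gamma|=\int_\Gamma VH$. Let $C_0>0$ be the constant under the square root that defines the auxiliary variable ($C_0=1$ in \cite{JLY}). For $\bk\ge0$, problem $\mathrm S(\bk)$ asks for $(\Gamma,\bth,\rho)$ with
\begin{subequations}\label{S}
\begin{align}
&\pd_t(\bth+\gamma\chi)=\Delta\bth+f\ \text{ in }\Omega_T,\qquad \pd_{\bm n}\bth=0\ \text{ on }\pd\Omega,\label{S:1}\\
&\sigma\sqrt\rho\,\big[(1+\tfrac25\bk\rho)V+H\big]=\gamma\bth\ \text{ on }\Gamma(t),\label{S:2}\\
&\ddt\big[(\rho-1)\bQ\big]=\frac{\bk\sigma\sqrt\rho}{10\,\bQ}\int_{\Gamma(t)}V^2,\qquad \bQ:=\Big(C_0+\frac{\sigma|\Gamma(t)|}{2\sqrt\rho}\Big)^{1/2},\qquad\rho(0)=1.\label{S:3}
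\end{align}
\end{subequations}
We set $\bar D=(\rho-1)\bQ$ and $\bar q=\rho\bQ$. For $\bk=0$ we have $\rho\equiv1$, and $\mathrm S(0)$ is \eqref{stefan}.

\subsection{Formal derivation}
The following heuristics explain \eqref{S} and are not used in the proofs. With $\delta\vp=\vp^n-\vp^{n-1}$, a SAV step for \eqref{model:1} reads
\[
\eps(1-\tau\Delta)\frac{\delta\vp}\tau=\eps\Delta\vp^{n-1}-\frac{r^n}\eps W'(\vp^{n-1})+\gamma\theta^n\Psi'(\vp^{n-1}).
\]
Here $r^n$ is the ratio of the auxiliary variable $q$ to the functional $Q(\vp)$ that it represents. If $r^n\approx\rho$, then $\vp\approx\Theta(\sqrt\rho\,s/\eps)$ and $Q(\vp)\approx\bQ$. Multiplying by $\Theta'$ and integrating across the layer gives \eqref{S:2}, because $\int(\Theta'')^2=\frac25\int(\Theta')^2$. The update of $q$ reproduces only the linear part of the increment of $Q$. Hence $q-Q$ changes in each step by about $-(W''(\vp)\delta\vp,\delta\vp)/(4\eps Q)$. For a moving layer this is positive and of size $\kappa\tau$, which leads to \eqref{S:3}.

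\subsection{Smooth solutions}
Local existence for $\mathrm S(0)$ is classical, see \cite{ChenReitich}. As is usual for sharp interface limits, our theorems assume that a smooth solution is given. The next lemma shows that there are many, also for $\bk>0$, and that these differ from solutions of the Stefan problem.

\begin{lem}\label{lem:S}
Let $\Gamma$ be a smooth family as above and $\bk\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Equation \eqref{S:3} has a unique smooth solution $\rho\ge1$ on $[0,T]$, and $2\bk\rho<1$ if $\bk$ is small. For $\bk>0$ we have $\rho(t)>1$ if and only if $\int_0^t\int_\Gamma V^2>0$.
\item If $\gamma>0$, there are $\bth\in W^{1,\infty}(\Omega_T)$ and $f\in L^\infty(\Omega_T)\cap C^{1/2}([0,T];L^2)$ such that $(\Gamma,\bth,\rho)$ solves $\mathrm S(\bk)$.
\item If $(\Gamma,\bth,\rho)$ solves $\mathrm S(\bk)$ with $\bk>0$ and $V\not\equiv0$, then $(\Gamma,\bth)$ does not solve \eqref{stefan}.
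\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $\pd_\rho\bQ>-\bQ/(4\rho)$, the map $\rho\mapsto\bar D$ is an increasing diffeomorphism of $[1,\infty)$ onto $[0,\infty)$. So \eqref{S:3} is a smooth equation for $\bar D$, with $0\le\bar D'\le C\bk(1+\bar D)$.

(b) Define $\theta_\Gamma$ on $\Gamma$ by \eqref{S:2}, and extend $\theta_\Gamma$ and $V$ constantly along normals. Let $\bth$ be $\theta_\Gamma+\frac\gamma2V|s|$ times a cut-off function of $s$. The singular parts of $\Delta\bth$ and $\gamma\pd_t\chi$ coincide. Hence the function $f$ defined by \eqref{S:1} is smooth on each side up to $\Gamma$, and it has the stated regularity.

(c) If both interface laws hold, then $(\sqrt\rho(1+\frac25\bk\rho)-1)V=-(\sqrt\rho-1)H$, so $|V|\le C\bar D$. Then $\bar D'\le C\bar D^2$, which forces $\bar D\equiv0$ and $V\equiv0$.
\end{proof}

\section{Numerical discretization}\label{sec:numer}
\subsection{Preliminaries and assumptions}
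The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_\infty$ is the maximum norm. We write $a\ls b$, or $a=O(b)$, for bounds with constants independent of $\eps$, $\tau$, $h$ and the time level. We put $t^n=n\tau$, $I_n=(t^{n-1},t^n]$, $\kappa=\tau/\eps^2$ and $\delta a^n=a^n-a^{n-1}$.

Fix $s_0\in(0,\frac12)$ such that $s$ is smooth on $\{|s|\le4s_0\}\subset\subset\Omega$, and let $\pi$ be the nearest point projection onto $\Gamma(t)$. Let $\eta:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-s_0,s_0]$ and supported in $(-2s_0,2s_0)$. The truncated distance is $\vartheta=\eta(s)s+2s_0(1-\eta(s))\operatorname{sign}s$. The following assumptions are in force from now on.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item $\gamma\ge0$ and $C_0>0$ are fixed, $\eps,\tau\in(0,1)$, $T/\tau$ is an integer, and $f\in L^\infty(\Omega_T)\cap C^{1/2}([0,T];L^2(\Omega))$.
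\item $\Gamma$ is a smooth family as in Section \ref{sec:model}, and $\bth\in W^{1,\infty}(\Omega_T)$ is a weak solution of \eqref{S:1}.
\item\label{ass:ini} The initial data are $\vp^0=\Theta(\vartheta(\cdot,0)/\eps)$ and $\theta^0=\bth(\cdot,0)$.
\item\label{ass:h} $\Sh$ is the space of continuous piecewise linear functions on a shape regular, quasiuniform triangulation of size $h\le\min(\tau,\eps)^8$. We allow $h=0$, with $\mathcal S_0=H^1(\Omega)$, which means no spatial discretization.
\end{enumerate}

Let $\cR=(1-\tau\Delta)^{-1}$ with Neumann conditions. It is a contraction in $L^\infty$, and
\begin{equation}\label{res}
\|\nabla\cR F\|_\infty\ls\tau^{-1/2}\|F\|_\infty,\qquad\|\cR F\|_{H^2}\ls\tau^{-1}\|F\|,\qquad\|\cR^jF\|_\infty\ls(j\tau)^{-3/4}\|F\|\quad(\tau\le j\tau\le T).
\end{equation}
The first bound follows by even reflection, since the gradient of the Bessel kernel is integrable. The others follow by cosine expansion, using $(1+\tau\lambda)^j\ge1+j\tau\lambda$ and $d\le3$.

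\subsection{Fully discrete finite element approximation}
Define
\[
\cW(\phi)=\frac1\eps\int_\Omega W(\phi),\qquad Q(\phi)=(C_0+\cW(\phi))^{1/2},\qquad\mathbb E_\eps(\phi)=\frac\eps2\|\nabla\phi\|^2+\cW(\phi).
\]
The triangle inequality gives
\begin{equation}\label{QLip}
|Q(\phi_1)-Q(\phi_2)|\le\eps^{-1/2}\|\phi_1^2-\phi_2^2\|.
\end{equation}
Let $\vp_h^0,\theta_h^0$ be the nodal interpolants of $\vp^0,\theta^0$, and let $q_h^0=Q(\vp_h^0)$ and $f^n=f(t^n)$. The scheme of \cite{JLY} determines $(\vp_h^n,\theta_h^n,q_h^n)\in\Sh\times\Sh\times\R$ such that, for all $\psi\in\Sh$,
\begin{subequations}\label{SAV}
\begin{align}
\tfrac\eps\tau(\delta\vp_h^n,\psi)+\eps(\nabla\vp_h^n,\nabla\psi)+\tfrac1\eps r_h^n(W'(\vp_h^{n-1}),\psi)&=\gamma(\theta_h^n\Psi'(\vp_h^{n-1}),\psi),\label{SAV:1}\\
\tfrac1\tau(\delta\theta_h^n+\gamma\Psi'(\vp_h^{n-1})\delta\vp_h^n,\psi)+(\nabla\theta_h^n,\nabla\psi)&=(f^n,\psi),\label{SAV:2}\\
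\delta q_h^n=\frac{(W'(\vp_h^{n-1}),\delta\vp_h^n)}{2\eps Q(\vp_h^{n-1})},\qquad r_h^n&:=\frac{q_h^n}{Q(\vp_h^{n-1})}.\label{SAV:3}
\end{align}
\end{subequations}
We denote by $\vp_h(t)$ and $\theta_h(t)$ the piecewise linear interpolants in time, and put $r_h(t)=r_h^n$ on $I_n$.

\subsection{Stability estimates}
Testing \eqref{SAV} with $\delta\vp_h^n$, $\tau\theta_h^n$ and $2q_h^n$ gives, as in \cite{JLY}, the identity
\begin{multline}\label{energy}
\delta\Big(\frac\eps2\|\nabla\vp_h^n\|^2+|q_h^n|^2+\frac12\|\theta_h^n\|^2\Big)+\frac\eps\tau\|\delta\vp_h^n\|^2+\frac\eps2\|\nabla\delta\vp_h^n\|^2\\
+|\delta q_h^n|^2+\frac12\|\delta\theta_h^n\|^2+\tau\|\nabla\theta_h^n\|^2=\tau(f^n,\theta_h^n).
\end{multline}
The same test functions show that the linear problem in each step is coercive, so it has a unique solution. By \eqref{ass:ini} and \eqref{ass:h}, the bracket in \eqref{energy} at $n=0$ tends to $\sigma|\Gamma(0)|+C_0+\frac12\|\theta^0\|^2$ as $\eps\to0$. Therefore, for every $\tau$,
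\begin{equation}\label{stab}
\max_n\big(\eps\|\nabla\vp_h^n\|^2+|q_h^n|^2+\|\theta_h^n\|^2\big)+\sum_n\Big(\frac\eps\tau\|\delta\vp_h^n\|^2+\eps\|\nabla\delta\vp_h^n\|^2+\|\delta\theta_h^n\|^2+\tau\|\nabla\theta_h^n\|^2\Big)\ls1 .
\end{equation}
In particular $|r_h^n|\ls1$.

In the rest of this section $\kappa\le1$. We treat the spatial discretization as a perturbation. A finite sequence $(\vp^n,\theta^n,q^n)$ with the data \eqref{ass:ini} is called an \emph{approximate solution} if $|q^0-Q^0|\le\tau^2$ and
\begin{subequations}\label{app}
\begin{align}
\vp^n&=\cR\big(T_n(\vp^{n-1})+Z_\vp^n\big),\qquad T_n(y):=y-\kappa r^nW'(y)+\kappa\eps\gamma\theta^n\Psi'(y),\label{app:1}\\
\theta^n&=\cR\big(\theta^{n-1}-\gamma\Psi'(\vp^{n-1})\delta\vp^n+\tau f^n+Z_\theta^n\big),\label{app:2}\\
\delta q^n&=(W'(\vp^{n-1}),\delta\vp^n)/(2\eps Q^{n-1})+Z_q^n.\label{app:3}
\end{align}
\end{subequations}
Here $Q^n=Q(\vp^n)$, $r^n=q^n/Q^{n-1}$, and $\|Z_\vp^n\|_\infty,\|Z_\theta^n\|_\infty,|Z_q^n|\le\tau^2$. For vanishing residuals this is \eqref{SAV} with $h=0$. By Young's inequality, \eqref{stab} also holds for approximate solutions. Testing the heat equation with $\delta\theta^n$ gives in addition
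\begin{equation}\label{stab:2}
\sum_n\Big(\frac1\tau\|\delta\theta^n\|^2+\|\nabla\delta\theta^n\|^2\Big)\ls1+\sum_n\frac1\tau\|\delta\vp^n\|^2\ls\frac1\eps .
\end{equation}

\begin{lem}[Maximum bound]\label{lem:max}
Let $c_1>0$, and let an approximate solution satisfy $0\le2\kappa r^k\le1-c_1$ for $1\le k\le n$. If $\eps$ is small, depending on $c_1$ and the data, then $\|\vp^k\|_\infty\le1+k\tau^2$ and $\|\nabla\vp^k\|_\infty\ls\tau^{-1/2}$ for $0\le k\le n$.
\end{lem}
\begin{proof}
The claim holds for $k=0$; suppose it holds for $k<n$. By \eqref{app:1}, $\|\delta\vp^n\|_\infty\ls1+\kappa\eps\|\theta^n\|_\infty$. Iterating \eqref{app:2} gives
\[
\theta^n=\cR^n\theta^0+\sum_{k=1}^n\cR^{n+1-k}\big(\tau f^k+Z_\theta^k-\gamma\Psi'(\vp^{k-1})\delta\vp^k\big).
\]
We bound the last $J$ terms containing $\delta\vp^k$ by the contraction property, and the others by \eqref{res} and $\sum_k\|\delta\vp^k\|^2\ls\tau/\eps$. This yields
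\[
\|\theta^n\|_\infty\ls J+\kappa\eps\|\theta^n\|_\infty+\Big(\sum_{j>J}(j\tau)^{-3/2}\Big)^{1/2}\Big(\frac\tau\eps\Big)^{1/2}\ls J+\kappa\eps\|\theta^n\|_\infty+\frac{(J\kappa)^{-1/4}}\eps .
\]
With $J=\lceil\eps^{-4/5}\rceil$ we obtain $\kappa\eps\|\theta^n\|_\infty\ls\eps^{1/5}$. Put $L=1+(n-1)\tau^2$. On $[-L,L]$ we have $W''\le2+C\tau$, so $T_n'\ge c_1-C\tau-C\eps^{1/5}\ge0$ there. Moreover $T_n(L)\le L$ and $T_n(-L)\ge-L$. Hence $|T_n(\vp^{n-1})|\le L$, and both bounds follow from \eqref{app:1} and \eqref{res}.
\end{proof}

The next lemma uses an elliptic reconstruction in the spirit of \cite{MN}. Given the solution of \eqref{SAV}, we put $q^k=q_h^k$ and, for $k\ge1$,
\begin{equation}\label{recon}
\begin{aligned}
\vp^k&=\cR\big(\vp_h^{k-1}-\kappa r_h^kW'(\vp_h^{k-1})+\kappa\eps\gamma\theta_h^k\Psi'(\vp_h^{k-1})\big),\\
\theta^k&=\cR\big(\theta_h^{k-1}-\gamma\Psi'(\vp_h^{k-1})\delta\vp_h^k+\tau f^k\big).
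\end{aligned}
\end{equation}

\begin{lem}\label{lem:FE}
Let $\eps$ be small and $\|\vp^k\|_\infty\le\frac32$ for $k<n$. Then $(\vp^k,\theta^k,q^k)_{k\le n}$ is an approximate solution, and for $k\le n$
\begin{equation}\label{FE:err}
\|\vp^k-\vp_h^k\|_\infty+\|\theta^k-\theta_h^k\|_\infty+\|\nabla(\vp^k-\vp_h^k)\|\ls\tau^3,\qquad|r^k-r_h^k|\le\tau^2\quad(k\ge1).
\end{equation}
\end{lem}
\begin{proof}
For $k=0$ these are interpolation estimates. By induction we may assume $\|\vp_h^{k-1}\|_\infty\le2$. Then the arguments of $\cR$ in \eqref{recon} are bounded in $L^2$ by \eqref{stab}. So $\vp^k$ and $\theta^k$ are $O(\tau^{-1})$ in $H^2$ and $O(\tau^{-3/4})$ in $L^\infty$. The functions $\vp_h^k,\theta_h^k$ are their Galerkin approximations for the operator $1-\tau\Delta$. Since $h^2\le\tau$, C\'ea's lemma and duality give errors $O(h/\tau)$ in $H^1$ and $O(h^2/\tau)$ in $L^2$. An inverse inequality then gives $O(h^{1/2}/\tau)=O(\tau^3)$ in $L^\infty$.

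By \eqref{QLip}, $|Q^{k-1}-Q(\vp_h^{k-1})|\ls\eps^{-1/2}\tau^3$, and the same bound holds for $|r^k-r_h^k|$. The residuals in \eqref{app} come from replacing $\vp_h,\theta_h$ by $\vp,\theta$ in \eqref{recon} and \eqref{SAV:3}. They are therefore bounded by $C\tau^3(\tau^{-3/4}+\eps^{-3/2})\ls\tau^{9/4}$, which is at most $\tau^2$ for small $\eps$.
\end{proof}

\section{The relative energy}\label{sec:rel}
In this section $\rho\ge1$ is any smooth function on $[0,T]$, and $\bQ$ is given by the formula in \eqref{S:3}. A function $a$ on $\Gamma$, such as $V$ or $H$, is extended to $\Omega$ as $\eta(s)\,a\circ\pi$. Define
\[
\zeta=\sqrt\rho\,(1-s^2)\eta(s)\nabla s,\qquad\omega=\rho-|\zeta|^2,\qquad B=-\Big(V+\frac{\rho'}{2\rho}s\,\eta(s)\Big)\nabla s,\qquad D_t=\pd_t+B\cdot\nabla .
\]
The second term in $B$ accounts for the change of the interface width. Since $\pd_ts=V\circ\pi$, we have $D_t(\sqrt\rho\,s)=0$ on $\{|s|\le s_0\}$. This identity and its gradient give
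\begin{equation}\label{geom:1}
\vartheta^2\ls\omega\ls\vartheta^2,\qquad|D_t\zeta+(\nabla B)^\top\zeta|+|D_t\omega|\ls\omega,\qquad|D_t\vartheta|\ls|\vartheta|,\qquad D_t\chi=0,
\end{equation}
where $((\nabla B)^\top\zeta)_i=\sum_j\pd_iB_j\zeta_j$. Furthermore,
\begin{equation}\label{geom:2}
B\cdot\zeta=-\sqrt\rho\,V+O(|\vartheta|),\qquad\div\zeta=-\sqrt\rho\,H+O(|\vartheta|),\qquad\div B=VH-\frac{\rho'}{2\rho}\ \text{ on }\Gamma .
\end{equation}
For $\vp\in H^1(\Omega)$ we abbreviate $g=g(\vp)$ and put $X=\eps\nabla\vp-g\zeta$ and $m=\Psi(\vp)-\chi$. The relative energy and the weighted volume error are
\begin{equation}\label{G}
\begin{aligned}
\cG&=\frac\eps2\|\nabla\vp\|^2+\rho\cW(\vp)-\sigma\int_\Omega\zeta\cdot\nabla\Psi(\vp)=\int_\Omega e,\qquad e:=\frac{|X|^2+\omega g^2+2\rho W_o(\vp)}{2\eps},\\
\cB&=\int_\Omega|m||\vartheta|=-\int_\Omega m\vartheta .
\end{aligned}
\end{equation}
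For $\rho=1$ the first functional is that of \cite{FLS}, up to a truncation of $\Psi$.

For $\xi\in\Gamma$ let $\ell(\xi)=\int_{-2s_0}^{2s_0}|m(\xi+y\nabla s(\xi))|\,\mathrm dy$. As $|m|\le1$, we have $\ell^2\ls\int|m||y|\,\mathrm dy$. Together with the Sobolev embedding along normal lines, this gives
\begin{equation}\label{trace}
\|\ell\|_{L^2(\Gamma)}+\|m\|_{L^1}\ls\sqrt\cB,\qquad\int_{\{|s|<2s_0\}}|m||\psi|\ls\sqrt\cB\,\|\psi\|_{H^1(\{|s|<2s_0\})}.
\end{equation}

\subsection{Coercivity}
\begin{lem}\label{lem:coer}
Let $\vp\in H^1(\Omega)$ and $\mathcal O=\sqrt\cG+\cG+\|m\|_{L^1}$. For bounded continuous $k$ and Lipschitz continuous $a$,
\begin{gather}
\frac1\eps\int_\Omega a\,k(\vp)g^2=\frac1{\sqrt\rho}\int_{-1}^1kg\int_\Gamma a+O(\mathcal O),\label{conc}\\
\cW(\vp)=\frac{\sigma|\Gamma|}{2\sqrt\rho}+O(\mathcal O),\qquad\frac\eps2\|\nabla\vp\|^2=\frac{\sigma\sqrt\rho\,|\Gamma|}2+O(\mathcal O).\label{equi}
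\end{gather}
If $\cG+\cB$ is small enough, then
\begin{equation}\label{coer}
\rho\,(Q(\vp)-\bQ)^2\le\tfrac12\cG+C\cB .
\end{equation}
\end{lem}
\begin{proof}
We start from the pointwise identity
\begin{equation}\label{point}
\frac\rho\eps g^2=g\,\zeta\cdot\nabla\vp-\frac1\eps g\,\zeta\cdot X+\frac\omega\eps g^2 .
\end{equation}
Let $\hat k(y)=\int_{-1}^ykg$. Then $|\hat k(\vp)-\hat k(1)\chi|\ls|m|$, and so
\[
\int_\Omega ak(\vp)g\,\zeta\cdot\nabla\vp=-\int_\Omega\hat k(\vp)\div(a\zeta)=\hat k(1)\sqrt\rho\int_\Gamma a+O(\|m\|_{L^1}).
\]
Also $\eps^{-1}\int|g\,\zeta\cdot X|\le2(\rho\cW\cG)^{1/2}$. Integrating \eqref{point} therefore gives
\begin{equation}\label{coer:0}
|Q(\vp)^2-\bQ^2|=\Big|\cW-\frac{\sigma|\Gamma|}{2\sqrt\rho}\Big|\le\Big(\frac{\cW\cG}\rho\Big)^{1/2}+C(\cG+\|m\|_{L^1}).
\end{equation}
Hence $\cW\ls1+\cG$, and \eqref{equi} follows from \eqref{coer:0} and \eqref{G}. Multiplying \eqref{point} by $ak(\vp)$ and integrating gives \eqref{conc}. Finally, $\sqrt\cW\le Q$ and \eqref{coer:0} imply
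\[
\sqrt\rho\,|Q-\bQ|\le\frac Q{Q+\bQ}\sqrt\cG+C(\cG+\sqrt\cB).
\]
The fraction tends to $\frac12$ as $\cG+\cB\to0$, which proves \eqref{coer}.
\end{proof}

\subsection{Time derivatives}
For $\psi\in H^1(\Omega)$ put
\[
\mathcal L(\psi)=\eps(\nabla\vp,\nabla\psi)+\frac\rho\eps(W'(\vp),\psi)+(g\div\zeta,\psi).
\]
An integration by parts shows that
\begin{equation}\label{L}
\mathcal L(\psi)=(X,\nabla\psi)+\frac1\eps\big(-g'(\vp)X\cdot\zeta+\omega gg'(\vp)+\rho W_o'(\vp),\psi\big).
\end{equation}

\begin{lem}\label{lem:evol}
Let $\vp\in W^{1,\infty}(0,T;H^2(\Omega))$, $w=D_t\vp$ and $\cD=\eps\|w\|^2$. For smooth $a$ and almost every $t$,
\begin{gather}
\cG'=\mathcal L(w)+O(\cG),\qquad|\cB'|\ls\cB+\sqrt{\cG\cD},\label{evol}\\
\ddt\int_\Omega am=(a\Psi'(\vp),w)+\int_\Omega(D_ta+a\div B)\,m .\label{transport}
\end{gather}
Formula \eqref{transport} also holds with $m$ and $\Psi'$ replaced by $\Xi(\vp)$ and $\Xi'$, or by $W(\vp)$ and $W'$.
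\end{lem}
\begin{proof}
Formula \eqref{transport} follows from $D_tm=\Psi'(\vp)w$, and its variants are proved in the same way. The choice $a=-\vartheta$ and \eqref{geom:1} give the bound for $\cB'$. Since $D_t\nabla\vp=\nabla w-(\nabla B)^\top\nabla\vp$, we have
\[
D_tX=\eps\nabla w-g'(\vp)w\zeta-(\nabla B)^\top X-g\,\big(D_t\zeta+(\nabla B)^\top\zeta\big).
\]
Insert this into $\cG'=\int(D_te+e\div B)$. The terms containing $w$ add up to the right-hand side of \eqref{L} with $\psi=w$. All other terms are $O(\cG)$ by \eqref{geom:1}.
\end{proof}

\subsection{A corrector for the temperature}
The latent heat puts the term $\gamma B\cdot\nabla m$ into the error equation for the temperature. Its squared $H^{-1}$ norm is in general of order $\sqrt\cB$, which is too large for a Gronwall argument, so we subtract its potential. Let $\cN$ be the fundamental solution of $-\Delta$, multiplied by a smooth radial cut-off that equals $1$ near $0$ and is supported in the ball of radius $s_0$. Then $-\Delta\cN$ is the Dirac mass plus a function $\cN_1\in C_c^\infty$. Convolution with $\cN$ gains two derivatives in $L^2$, and $|\nabla\cN(x)|\ls|x|^{1-d}$. Define
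\[
z=\gamma\,\cN*\div(Bm),
\]
which is supported in $\{|s|\le3s_0\}$.

\begin{lem}\label{lem:z}
For $\vp\in H^1(\Omega)$ we have $\|z\|_\infty\ls1$, $\|z\|^2\ls\cB$ and $\eps^{-1}\|zg\|^2\ls\cG+\cB$.
\end{lem}
\begin{proof}
The first bound holds because $\nabla\cN\in L^1$. The second follows from $(z,\psi)=-\gamma(Bm,\nabla\cN*\psi)$ and \eqref{trace}. In the third, the region $\{|s|>s_0\}$ contributes $O(\cG)$.

Let $|s(x)|\le s_0$. We write $s,\xi$ for $s(x),\pi(x)$, and $s',\xi'$ for $s(x'),\pi(x')$. The kernel $\cN$ is radial, $B$ is parallel to $\nabla s$, and $(x-x')\cdot\nabla s(x')=s-s'+O(|x-x'|^2)$. Hence
\[
|\nabla\cN(x-x')\cdot B(x')|\ls\frac{|s|+|s'|}{|x-x'|^d}+|x-x'|^{2-d}.
\]
The ball $|x-x'|<2|s|$ contributes $O(|s|)$ to $z(x)$, by the bound on $|\nabla\cN|$. Outside this ball $|\xi-x'|\le\frac32|x-x'|$, while $|s'|\le|\xi-x'|$ and $|\xi-\xi'|\le2|\xi-x'|$. So $|x-x'|\gtrsim|\xi-\xi'|+|s|+|s'|$ there.

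Let $\mathsf M$ be the Hardy--Littlewood maximal operator on $\Gamma$, and put $p_a(\xi,\xi')=a(a+|\xi-\xi'|)^{-d}$. Since $\Gamma$ has dimension $d-1$, integration over $\Gamma$ against $p_a$ or against $|\xi-\xi'|^{2-d}$ is bounded pointwise by $C\mathsf M$, uniformly in $a>0$. It follows that
\[
|z(x)|\ls|s|+\mathsf M\ell(\xi)+F(\xi),\qquad F(\xi)=\int_{\{|s'|<2s_0\}}p_{|s'|}(\xi,\xi')|m(x')|\,\mathrm dx' .
\]
For $j\ge0$ on $\Gamma$, Fubini's theorem gives $\int_\Gamma Fj\ls\int_\Gamma\ell\,\mathsf Mj$. The maximal theorem and \eqref{trace} then show that $z_*=\min(1,\mathsf M\ell+F)$ satisfies $\|z_*\|_{L^2(\Gamma)}^2\ls\cB$. Since $z$ is bounded, we still have $|z|\ls|s|+z_*\circ\pi$.

The term $|s|$ contributes $O(\cG)$. For the other term, \eqref{point} gives $\rho g^2/(2\eps)\le\sigma\zeta\cdot\nabla\Psi(\vp)+2e$. We integrate this along a normal line, integrate by parts and use $0\le\Psi\le1$. This yields $\eps^{-1}\int g^2\,\mathrm ds\ls1+\int e\,\mathrm ds$ on almost every such line. As $z_*\le1$,
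\[
\frac1\eps\int_{\{|s|\le s_0\}}(z_*\circ\pi)^2g^2\ls\|z_*\|_{L^2(\Gamma)}^2+\cG\ls\cB+\cG.\qedhere
\]
\end{proof}

\section{Error estimates}\label{sec:error}
\begin{thm}[Sharp interface limit of the scheme]\label{thm:err}
Let $\bk\ge0$, and let $(\Gamma,\bth,\rho)$ solve $\mathrm S(\bk)$ with $2\bk\rho<1$ on $[0,T]$. There are $\mu_0,C>0$ such that, if $\eps+|\kappa-\bk|\le\mu_0$, the solution of \eqref{SAV} satisfies for all $t\in(0,T]$
\begin{multline}\label{main}
\|\Psi(\vp_h)-\chi\|_{L^1}+\|\theta_h-\bth\|+|r_h-\rho|+\Big|\mathbb E_\eps(\vp_h)-\frac\sigma2\Big(\sqrt\rho+\frac1{\sqrt\rho}\Big)|\Gamma|\Big|\\
\le C\big(\eps+\sqrt{\kappa\eps}+|\kappa-\bk|\big).
\end{multline}
For $\bk=0$, that is, for the Stefan problem \eqref{stefan}, the error is at most $C(\eps+\tau/\eps^2)$.
\end{thm}

The constants depend only on $\Omega,T,\gamma,C_0,s_0$, the mesh regularity, the norms of $f$ and $\bth$, finitely many derivatives of $s$ and $\rho$, and a lower bound for $1-2\bk\max\rho$.

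For use in Section \ref{sec:nec}, we prove a more general estimate in which \eqref{S:2} may fail. Let $\rho$ solve \eqref{S:3}, and suppose that the defect
\begin{equation}\label{M}
M:=\frac\gamma\sigma\bth-\sqrt\rho\,\big[(1+\tfrac25\bk\rho)V+H\big]
\end{equation}
is a smooth function on the moving surface $\Gamma$. Given an approximate solution, let $\vp(t),\theta(t)$ be its piecewise linear interpolants, and put $v=\theta-\bth$. The errors of the scalar quantities are
\[
e_Q^n=Q^n-\bQ(t^n),\qquad e_q^n=q^n-\bar q(t^n),\qquad e_D^n=e_q^n-e_Q^n=(q^n-Q^n)-\bar D(t^n).
\]
Finally we set
\begin{gather*}
E(t)=\cG+\cB+\|v\|^2,\qquad E^n=E(t^n)+|e_D^n|^2,\\
\mu^2=\eps^2+\kappa\eps+(\kappa-\bk)^2+\|M\|_{C^1}\sup_t\|m(t)\|_{L^1}.
\end{gather*}

\begin{prop}\label{prop:main}
Let $2\bk\rho<1$ on $[0,T]$. There is $\mu_1>0$ such that every approximate solution on an interval $[0,t^N]\subset[0,T]$ with $\mu\le\mu_1$ satisfies, for $1\le n\le N$ and $t\in I_n$,
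\[
E(t)+E^n+|r^n-\rho(t)|^2\ls\mu^2,\qquad\|\vp^n\|_\infty\le1+T\tau .
\]
\end{prop}

\begin{proof}
For small $\mu_1$ we have $\kappa\le1$, and hence $\tau\le\eps^2\le\mu^2$. From \eqref{ass:ini} we compute $X(0)=g\,(\nabla\vartheta-\zeta)$ and $\eps^2\Delta\vp^0-W'(\vp^0)=\Theta''(|\nabla\vartheta|^2-1)+\eps\Theta'\Delta\vartheta$. Since $\Theta'$ and $\Theta''$ decay exponentially,
\begin{equation}\label{ini}
E^0+\eps^{-1}\|\eps^2\Delta\vp^0-W'(\vp^0)\|^2\ls\eps^2 .
\end{equation}

\paragraph{Induction argument.} Put $c_1=\frac12(1-2\bk\max\rho)$, and let $E_*>0$ be a small number to be fixed below. We assume that
\begin{equation}\label{ind}
E^k\le E_*\quad(0\le k<n),\qquad0\le2\kappa r^k\le1-c_1\quad(1\le k<n),
\end{equation}
and prove the same for $k=n$. No constant in the estimates depends on $E_*$ or $n$.

On $I_k$ we write $\vp^-=\vp^{k-1}$, $\vp^+=\vp^k$, $\delta\vp=\vp^+-\vp^-$, and similarly for $\theta$. We also put $r=r^k$, $t_-=t-t^{k-1}$, $t_+=t^k-t$ and $\rho^k=\rho(t^k)$. In this notation \eqref{app:1} reads
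\begin{equation}\label{eq:phi}
\eps\pd_t\vp-\eps\Delta\vp^++\frac r\eps W'(\vp^-)=\gamma\theta^+\Psi'(\vp^-)+\frac\eps\tau Z_\vp .
\end{equation}

\paragraph{First estimate.} We bound the growth of the error in one step. Let $U=E^{n-1}+\mu^2$. Lemmas \ref{lem:max} and \ref{lem:coer} give
\[
\|\vp^{n-1}\|_\infty\le2,\qquad\|W'(\vp^{n-1})\|^2\ls\eps,\qquad|q^{n-1}/Q^{n-1}-\rho^{n-1}|^2\ls U.
\]
Test \eqref{eq:phi} on $I_n$ with $\delta\vp$, and split $r^n=q^{n-1}/Q^{n-1}+\delta q^n/Q^{n-1}$. By \eqref{app:3}, the second part contributes $2\delta q^n(\delta q^n-Z_q^n)\ge-\tau^4$. We apply \eqref{L} at time $t^{n-1}$ and use $\|\theta^n\|\ls1$ to obtain
\[
\frac\eps\tau\|\delta\vp\|^2+\eps\|\nabla\delta\vp\|^2\ls\sqrt U\big(\sqrt\eps\|\nabla\delta\vp\|+\eps^{-1/2}\|\delta\vp\|\big)+\|\delta\vp\|+\tau^4 .
\]
Note that $\eps^{-1}\|\delta\vp\|^2=\kappa\cdot\frac\eps\tau\|\delta\vp\|^2$. Young's inequality therefore gives
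\begin{equation}\label{step:0}
\eps^{-1}\|\delta\vp\|^2+\eps\|\nabla\delta\vp\|^2\ls U.
\end{equation}
By \eqref{app:3} it follows that $|\delta q^n|^2\ls U$, and thus $|r^n-\rho(t)|^2\ls U$ on $I_n$. For small $E_*$ and $\mu_1$ this proves the second part of \eqref{ind} for $k=n$. Lemma \ref{lem:max} now applies up to $t^n$.

The functions $g$ and $\sqrt{W_o}$ are Lipschitz on $[-2,2]$, and $\zeta$ and $\sqrt\omega$ are Lipschitz in time. So \eqref{step:0} gives $\cG(t)\ls U$ on $I_n$. Next,
\[
|\cB(t)-\cB(t^{n-1})|\ls\tau+\|g(\vp^-)\|\|\delta\vp\|+\|\delta\vp\|^2\ls\eps^2+\eps^{-1}\|\delta\vp\|^2\ls U.
\]
Finally $\|\delta\theta\|^2\ls\tau/\eps=\kappa\eps$ by \eqref{stab:2}, and $|\delta Q^n|^2\ls U$ by \eqref{QLip}. The same argument applies to all earlier steps. Hence, for $1\le k\le n$ and $t\in I_k$,
\begin{equation}\label{step}
E(t)+E^k+|e_q^k|^2+|e_Q^k|^2+|r^k-\rho(t)|^2\ls E^{k-1}+\mu^2 .
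\end{equation}
In particular, on $[0,t^n]$ we have $\cW(\vp)+\eps\|\nabla\vp\|^2\ls1$ and $\|W'(\vp)\|^2\ls\eps$.

From now on $\err$ denotes any nonnegative function of time with
\[
\int_0^{t^n}\err\dt\ls\mu^2+\tau\sum_{k<n}E^k .
\]
By \eqref{step}, \eqref{stab}, \eqref{stab:2} and $\|\nabla\vp\|_\infty\ls\tau^{-1/2}$, each of
\begin{equation}\label{list}
\mu^2,\quad E,\quad|r-\rho|^2,\quad\eps^3\|\pd_t\vp\|^2,\quad\eps^{-1}\|\delta\vp\|^2,\quad\|\delta\vp\,\nabla\vp\|^2,\quad\eps^{-1}\|\delta\theta\|^2,\quad\|\nabla\delta\theta\|^2
\end{equation}
is such a function. We write $Y_1\approx Y_2$ if $\eps^{-1}\|Y_1-Y_2\|^2\le\err$. In that case $|(Y_1-Y_2,w)|\le\nu\cD+\err$, where $w$ and $\cD$ are as in Lemma \ref{lem:evol}. Here and below $\nu>0$ is as small as we please, and $\err$ may depend on $\nu$. For example, $\vartheta g\approx0$, and \eqref{geom:2} gives
\begin{equation}\label{Bgrad}
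\eps B\cdot\nabla\vp=gB\cdot\zeta+B\cdot X\approx-\sqrt\rho\,Vg,\qquad g\div\zeta\approx-\sqrt\rho\,Hg .
\end{equation}

\paragraph{Second estimate.} We estimate $\cG'$. We have $\vp^+=\vp+t_+\pd_t\vp$ and $W'(\vp^-)=W'(\vp)-t_-K\pd_t\vp$, where $K$ is an average of values of $W''$. Thus $K\le2+C\tau$ and $|K-W''(\vp)|\ls|\delta\vp|$. Put $\Lambda=\eps^{-1}(W'(\vp),w)$. Testing \eqref{eq:phi} with $w$ and using \eqref{evol}, we find
\begin{align*}
\cG'={}&-\eps(\pd_t\vp,w)-\eps t_+(\nabla\pd_t\vp,\nabla w)+\frac{rt_-}\eps(K\pd_t\vp,w)-(r-\rho)\Lambda\\
&+\Big(g\div\zeta+\gamma\theta^+\Psi'(\vp^-)+\frac\eps\tau Z_\vp,w\Big)+O(\cG).
\end{align*}
Substitute $\pd_t\vp=w-B\cdot\nabla\vp$ in the first three terms. By \eqref{ind}, the resulting terms quadratic in $w$ are at most $-(c_1-C\tau)\cD-\eps t_+\|\nabla w\|^2$. The terms linear in $w$ are
\begin{equation}\label{lin}
(\eps B\cdot\nabla\vp,w)+\eps t_+(\nabla(B\cdot\nabla\vp),\nabla w)-\frac{rt_-}\eps(KB\cdot\nabla\vp,w).
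\end{equation}

To treat the middle term, put $Y=\eps^2\Delta\vp-\rho W'(\vp)$. On $I_k$ the function $\Delta\vp$ is a convex combination of $\Delta\vp^k$ and $\Delta\vp^{k-1}$. These are given by \eqref{ini} or by
\[
\eps^2\Delta\vp^j=\frac{\eps^2}\tau\delta\vp^j+r^jW'(\vp^{j-1})-\eps\gamma\theta^j\Psi'(\vp^{j-1})-\frac{\eps^2}\tau Z_\vp^j .
\]
Hence $\kappa\eps^{-1}\|Y\|^2\le\err$ by \eqref{list}; the temperature term contributes $O(\kappa\eps)$. Two integrations by parts, first for smooth $w$ and then by density, give
\[
(\nabla(B\cdot\nabla\vp),\nabla w)=(\Delta\vp,B\cdot\nabla w)+O(\|\nabla\vp\|\|\nabla w\|).
\]
So the middle term of \eqref{lin} is at most
\[
\frac{\rho t_+}\eps(W'(\vp),B\cdot\nabla w)+\eps t_+\|\nabla w\|^2+C\big(\kappa\eps^{-1}\|Y\|^2+\tau\eps\|\nabla\vp\|^2\big).
\]
The first summand equals $-\rho t_+\eps^{-1}(W''(\vp)B\cdot\nabla\vp+W'(\vp)\div B,w)$, and $t_+\eps^{-1}W'(\vp)\div B\approx0$. In the last term of \eqref{lin},
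\[
rt_-\eps^{-1}KB\cdot\nabla\vp\approx\rho t_-\eps^{-1}W''(\vp)B\cdot\nabla\vp .
\]
These two contributions combine, because $t_++t_-=\kappa\eps^2$. By \eqref{Bgrad}, the sum \eqref{lin} is therefore at most
\[
-\big(\sqrt\rho\,Vg\,(1-\bk\rho W''(\vp)),w\big)+\eps t_+\|\nabla w\|^2+\nu\cD+\err .
\]

Now let $\tv=v-z$, so that $\theta^+=\tv+\bth+z+(\theta^+-\theta)$. The function $\bth+z$ is bounded. Hence \eqref{list} and Lemma \ref{lem:z} give $(\theta^+-\tv)\Psi'(\vp^-)\approx\bth g/\sigma$. Since $\bth$ is Lipschitz, \eqref{M} holds throughout $\Omega$ up to $O(|\vartheta|)$. Also $\frac\eps\tau Z_\vp\approx0$. Collecting terms, the function paired with $w$, apart from $\gamma\tv\Psi'(\vp^-)$, is equivalent under $\approx$ to
\[
g\Big[\frac\gamma\sigma\bth-\sqrt\rho\,(V+H)+\bk\rho^{3/2}VW''(\vp)\Big]\approx Mg+\bk\rho^{3/2}Vg\,\big(W''(\vp)+\tfrac25\big)=\sigma M\Psi'(\vp)+\bk\rho^{3/2}V\Xi'(\vp).
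\]
By \eqref{Xi} we have $|\Xi|\ls W$. Hence $\bk\|\Xi(\vp)\|_{L^1}\ls\bk\eps\ls\mu^2$, and $\|M\|_{C^1}\|m\|_{L^1}\le\mu^2$ by definition. So \eqref{transport} shows that the time integral of this function paired with $w$ is $O(\mu^2)$. We conclude that
\begin{equation}\label{est:G}
\cG(t^n)+\frac{c_1}2\int_0^{t^n}\cD\dt\le\int_0^{t^n}\Big(-(r-\rho)\Lambda+\gamma(\tv\Psi'(\vp^-),w)+\err\Big)\dt .
\end{equation}

\paragraph{Third estimate.} We turn to the temperature. Subtract \eqref{S:1} from the equation for $\theta$, and use $\pd_t\chi=-B\cdot\nabla\chi$. In the weak sense,
\begin{gather*}
\pd_tv-\Delta v=-\gamma\Psi'(\vp^-)w+\gamma B\cdot\nabla m+F,\\
F=\gamma(\Psi'(\vp^-)-\Psi'(\vp))B\cdot\nabla\vp+\Delta(\theta^+-\theta)+f(t^k)-f+Z_\theta/\tau\quad\text{on }I_k.
\end{gather*}
By \eqref{list} and the H\"older continuity of $f$, we have $\|F\|_{(H^1)^*}^2\le\err$. Since $-\Delta z=\gamma\div(Bm)+\gamma\cN_1*\div(Bm)$, it follows that
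\[
\pd_t\tv-\Delta\tv=-\gamma\Psi'(\vp^-)w-\gamma m\div B-\gamma\cN_1*\div(Bm)-\pd_tz+F.
\]
We have $\pd_tm=\Psi'(\vp)w-B\cdot\nabla m\in L^\infty(0,t^n;H^{-1})$, so $\pd_tz\in L^\infty(0,t^n;L^2)$. We may therefore test with $\tv$. By \eqref{trace}, the second and third terms on the right contribute $O(\sqrt\cB\|\tv\|_{H^1})$.

Put $a=\nabla\cN*\tv$ on $\{|s|<2s_0\}$. Then $\|a\|_{H^2}\ls\|\tv\|_{H^1}$. Also $\|a\|_\infty\ls\|\tv\|_{L^4}$, because $\nabla\cN\in L^{4/3}$ for $d\le3$. Using \eqref{trace} and $\|\Psi'(\vp)\|^2\ls\eps$, we obtain
\begin{align*}
|(\pd_tz,\tv)|&=\gamma\,\big|(m\,\pd_tB+B\Psi'(\vp)w,a)+\big(m,\div(B\,(B\cdot a))\big)\big|\\
&\ls\sqrt\cB\,\|\tv\|_{H^1}+\sqrt\cD\,\|\tv\|_{L^4}.
\end{align*}
The embedding $H^1\subset L^4$ is compact, and $\|\tv\|^2\ls E$ by Lemma \ref{lem:z}. Young's inequality now absorbs all gradients of $\tv$ and gives
\begin{equation}\label{est:v}
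\frac12\ddt\|\tv\|^2+\gamma(\tv\Psi'(\vp^-),w)\le\nu\cD+\err .
\end{equation}

\paragraph{Fourth estimate.} Next we treat the term $(r-\rho)\Lambda$. Let $Q(t)=Q(\vp(t))$. By Lemma \ref{lem:evol}, \eqref{conc} and \eqref{geom:2},
\begin{equation}\label{Q'}
(Q^2)'-\Lambda=\frac1\eps\int_\Omega W(\vp)\div B=\frac\sigma{2\sqrt\rho}\int_\Gamma\Big(VH-\frac{\rho'}{2\rho}\Big)+O(\sqrt E)=(\bQ^2)'+O(\sqrt E).
\end{equation}
Moreover $|\Lambda|\ls\sqrt\cD/\eps$. So replacing $\rho(t)$ by $\rho^k$ on $I_k$ costs at most $C\kappa\eps\sqrt\cD\le\nu\cD+\err$. Therefore
\[
\int_{I_k}(r-\rho)\Lambda\dt\ge(r^k-\rho^k)\,\delta(Q^2-\bQ^2)-\int_{I_k}(\nu\cD+\err)\dt ,
\]
where all differences are taken at level $k$. We have the two relations
\begin{align*}
\delta(Q^2-\bQ^2)&=2Q^{k-1}\delta e_Q+(\delta Q)^2+O(\tau|e_Q^{k-1}|+\tau^2),\\
(r^k-\rho^k)Q^{k-1}&=e_q^k-\rho^ke_Q^{k-1}+\rho^k\delta\bQ .
\end{align*}
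We also have $-2e_Q^{k-1}\delta e_Q=-\delta(e_Q^2)+(\delta e_Q)^2$ and $(\delta e_Q)^2+2\delta\bQ\,\delta e_Q=(\delta Q)^2-(\delta\bQ)^2$. Combining these gives
\[
(r^k-\rho^k)\,\delta(Q^2-\bQ^2)=2e_q^k\,\delta e_Q-\rho^k\delta(e_Q^2)+r^k(\delta Q)^2+O\Big(\int_{I_k}\err\dt\Big).
\]
Now $r^k\ge0$, and $2e_q^k\delta e_Q\ge\delta(e_q^2)-2e_q^k\delta e_D$. Hence
\begin{equation}\label{est:q}
\int_{I_k}(r-\rho)\Lambda\dt\ge\delta\big(e_q^2-\rho e_Q^2\big)-2e_q^k\,\delta e_D-\int_{I_k}(\nu\cD+\err)\dt .
\end{equation}

\paragraph{Fifth estimate.} It remains to control the drift $q-Q$. Taylor's formula and \eqref{app:3} give
\[
\delta(Q^2)=2Q^{k-1}(\delta q-Z_q^k)+\frac1{2\eps}(\tilde K\delta\vp,\delta\vp),\qquad|\tilde K-W''(\vp(t))|\ls|\delta\vp|\ \text{ on }I_k .
\]
On the other hand $\delta(Q^2)=2Q^{k-1}\delta Q+(\delta Q)^2$. Thus
\[
2Q^{k-1}\delta(q-Q)=(\delta Q)^2-\frac\kappa2\int_{I_k}\eps(\tilde K\pd_t\vp,\pd_t\vp)\dt+O(\tau^2).
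\]
By \eqref{Q'} and $|\Lambda|\ls\sqrt\cD/\eps$, we have $(\delta Q)^2\ls\kappa\int_{I_k}\cD\dt+\tau^2$. Insert $\pd_t\vp=w-B\cdot\nabla\vp$, and use \eqref{Bgrad}, \eqref{conc} and \eqref{Xi}:
\begin{align*}
\eps(\tilde K\pd_t\vp,\pd_t\vp)&=\frac\rho\eps\int_\Omega V^2W''(\vp)g^2+O(\cD+\sqrt\cD+\sqrt\err)\\
&=-\frac25\sigma\sqrt\rho\int_\Gamma V^2+O(\cD+\sqrt\cD+\sqrt\err).
\end{align*}
We may replace $Q^{k-1}$ by $\bQ(t)$, and $\kappa$ by $\bk$, at the cost of $O(\sqrt\err)$. The leading term of $\delta(q-Q)$ is then exactly $\delta\bar D$, by \eqref{S:3}. Consequently
\[
|\delta e_D|\ls\int_{I_k}(\cD+\sqrt\cD+\sqrt\err)\dt .
\]
By \eqref{step}, the numbers $|e_q^k|$, $|e_D^k|$ and $|e_D^{k-1}|$ are $O((E^{k-1}+\mu^2)^{1/2})$. We arrive at
\begin{equation}\label{est:D}
|e_q^k\,\delta e_D|+|\delta(e_D^2)|\le\int_{I_k}\Big(\big(\nu+C\sqrt{E_*}+C\mu_1\big)\cD+\err\Big)\dt .
\end{equation}

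\paragraph{Induction step.} At the times $t^k$, $k\le n$, consider
\[
\mathcal F^k=\cG+e_q^2-\rho e_Q^2+A(\cB+e_D^2)+\tfrac12\|\tv\|^2 .
\]
By \eqref{coer} and Lemma \ref{lem:z}, we can fix $A$ so large that $E^k\ls\mathcal F^k\ls E^k$. From \eqref{evol} we have $\cB'\le\nu\cD+\err$. We combine this with \eqref{est:G}, \eqref{est:v}, \eqref{est:q} and \eqref{est:D}. The terms $\gamma(\tv\Psi'(\vp^-),w)$ cancel. We choose $\nu$, $E_*$ and $\mu_1$ so small that all multiples of $\cD$ on the right are absorbed by the left-hand side of \eqref{est:G}. With \eqref{ini} this leaves
\[
E^n\ls\mathcal F^n\ls\mu^2+\tau\sum_{k<n}E^k .
\]
The same inequality holds at all earlier levels. The discrete Gronwall inequality gives $E^n\le C_*\mu^2$, with $C_*$ independent of $n$ and $E_*$. If $C_*\mu_1^2\le E_*$, then \eqref{ind} holds for $k=n$. The remaining assertions follow from \eqref{step} and Lemma \ref{lem:max}.
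\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Here $M=0$. If the reconstruction \eqref{recon} is an approximate solution up to level $n-1$, then $\|\vp^k\|_\infty\le\frac32$ for $k<n$ by Proposition \ref{prop:main}. By Lemma \ref{lem:FE} it is then an approximate solution up to level $n$. So the proposition applies on all of $[0,T]$. Estimate \eqref{main} follows from it, together with \eqref{trace}, \eqref{equi} and \eqref{FE:err}.
\end{proof}

\begin{remark}\label{rem:sharp}
The term $\tau/\eps^2$ is optimal. Take $\gamma=0$, $f=0$, $\bth=0$, and let $G(t)$ be a ball of radius $R(t)$ on a short time interval. Then \eqref{S:2} reads $(1+\frac25\bk\rho)RR'=-(d-1)$. So $R(t)^2$ exceeds its value under mean curvature flow by at least $4(d-1)\bk t/(5+2\bk)$. The constants in Theorem \ref{thm:err} are uniform for small $\bk$ in this example. Taking $\bk=\kappa$, we see that at time $T$ the $L^1$ distance between $\Psi(\vp_h)$ and the true solution is at least $c\kappa-C\eps$, for some $c>0$.
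\end{remark}

The displacement inherits the limit. Assume that $\mathbb C$ and $\mathcal E_c$ are bounded and Lipschitz continuous, and that $\mathbb C$ is uniformly positive definite on symmetric matrices. Let $\bu(t)\in H_0^1(\Omega;\R^d)$ solve \eqref{model:3} with $(\vp_h,\theta_h)$, and let $\bar\bu(t)$ solve it with $(2\chi-1,\bth)$.

\begin{cor}
In the setting of Theorem \ref{thm:err}, suppose $\nabla\bar\bu\in L^\infty(0,T;L^p)$ for some $p\in(2,\infty]$. Then $\|\bu-\bar\bu\|_{L^\infty(0,T;H^1)}\ls(\eps+\sqrt{\kappa\eps}+|\kappa-\bk|)^{1/2-1/p}$.
\end{cor}
\begin{proof}
Put $b=\vp_h-(2\chi-1)$, which is bounded. Pointwise $b^2\ls|\Psi(\vp_h)-\chi|+W(\vp_h)$, so $\|b\|^2$ is bounded by a multiple of the right-hand side of \eqref{main}. Subtracting the two elasticity systems and using Korn's inequality gives
\[
\|\bu-\bar\bu\|_{H^1}\ls\|b\nabla\bar\bu\|+\|b\|+\|\theta_h-\bth\|+h.
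\]
By H\"older's inequality, $\|b\nabla\bar\bu\|\ls\|b\|^{1-2/p}$.
\end{proof}

\section{Necessity of the time step condition}\label{sec:nec}
Let $(\Gamma,\bth)$ now solve the Stefan problem \eqref{stefan}. We consider any sequence $(\eps,\tau,h)\to0$ satisfying \eqref{ass:h}, with no relation between $\tau$ and $\eps$. We say that the scheme \emph{converges in energy} if
\begin{equation}\label{conv}
\Psi(\vp_h)\to\chi\ \text{ in }L^1(\Omega_T),\qquad\theta_h\to\bth\ \text{ in }L^2(\Omega_T),\qquad\int_0^T\mathbb E_\eps(\vp_h)\dt\to\sigma\int_0^T|\Gamma|\dt .
\end{equation}
Conditions of this type go back to Luckhaus and Sturzenhecker \cite{LS}.

\begin{thm}[Optimal time step condition]\label{thm:nec}
Suppose that $V\not\equiv0$.
\begin{enumerate}[label=(\alph*)]
\item The scheme converges in energy if and only if $\tau/\eps^2\to0$.
\item If $\tau/\eps^2\to\bk\in(0,\frac12)$, then $\liminf\,\sup_{t\in[0,T]}\|\Psi(\vp_h(t))-\chi(t)\|_{L^1}>0$.
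\end{enumerate}
\end{thm}

In this section $\cG$, $X$, $g$ and $m$ are formed with $\vp_h$. We use the following observation twice. Let $k$ be bounded and continuous, $\hat k(y)=\int_{-1}^ykg$, and $a\in C_c^\infty(\Omega\times(0,T))$. If $m\to0$ in $L^1$ on the support of $a$, then
\begin{equation}\label{vel}
\iint a\,k(\vp_h)\,g\,\pd_t\vp_h=-\iint\pd_ta\;\hat k(\vp_h)\longrightarrow\hat k(1)\int_0^T\!\!\int_\Gamma aV .
\end{equation}

\begin{lem}\label{lem:comp}
Let $t^n\to t_*\in(0,T]$ and $\theta_h^n\to\bth(t_*)$ in $L^2(\Omega)$, where $n$ depends on the member of the sequence. Suppose that, for some smooth weight $\rho\ge1$, we have $\int_0^{t^n}(\cG+\|m\|_{L^1}+\|\theta_h-\bth\|^2)\dt\to0$. Then
\begin{equation}\label{comp}
\limsup\Big(\frac\eps2\|\nabla\vp_h^n\|^2+|q_h^n|^2+\frac\kappa2\int_0^{t^n}\eps^3\|\nabla\pd_t\vp_h\|^2\dt\Big)\le\sigma|\Gamma(t_*)|+C_0 .
\end{equation}
\end{lem}
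\begin{proof}
Take $k=1$ in \eqref{vel}, with $a$ supported in $\Omega\times(0,t_*)$. By the Cauchy--Schwarz inequality, \eqref{conc} and $\rho\ge1$,
\[
\sigma\iint_\Gamma aV\le\liminf\Big(\int_0^{t^n}\eps\|\pd_t\vp_h\|^2\dt\Big)^{1/2}\Big(\sigma\iint_\Gamma a^2\Big)^{1/2}.
\]
Letting $a\to V$ gives $\liminf\int_0^{t^n}\eps\|\pd_t\vp_h\|^2\dt\ge\sigma\int_0^{t_*}\int_\Gamma V^2$. By \eqref{stab}, the piecewise constant interpolant of the temperature also converges to $\bth$, strongly in $L^2(L^2)$ and weakly in $L^2(H^1)$. We sum \eqref{energy} up to level $n$ and pass to the limit by lower semicontinuity. The claim follows on subtracting the energy identity of \eqref{stefan},
\[
\ddt\Big(\sigma|\Gamma|+\frac12\|\bth\|^2\Big)+\sigma\int_\Gamma V^2+\|\nabla\bth\|^2=(f,\bth).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
\textbf{Part (b).} Let $\rho$ solve \eqref{S:3} along the given $\Gamma$, with the given $\bk$. By Lemma \ref{lem:S} and continuity, there is $t_*\in(0,T)$ with $\rho(t_*)>1$ and $2\bk\rho<1$ on $[0,t_*]$. The defect \eqref{M} is smooth, because $\gamma\bth=\sigma(V+H)$ on $\Gamma$.

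Suppose that $\sup_t\|m\|_{L^1}\to0$ along a subsequence. As in the proof of Theorem \ref{thm:err}, Lemma \ref{lem:FE} and Proposition \ref{prop:main} apply on $[0,t_*]$, now with $\mu\to0$. With $n=\lfloor t_*/\tau\rfloor$, the hypotheses of Lemma \ref{lem:comp} are therefore satisfied. Moreover $q_h^n\to\rho\bQ(t_*)$, and by \eqref{equi}
\[
\frac\eps2\|\nabla\vp_h^n\|^2+|q_h^n|^2\to\frac\sigma2\big(\rho^{1/2}+\rho^{3/2}\big)|\Gamma(t_*)|+\rho^2C_0,\qquad\rho=\rho(t_*)>1.
\]
This contradicts \eqref{comp}.

\medskip\noindent\textbf{Part (a).} Sufficiency is Theorem \ref{thm:err} with $\bk=0$. Conversely, assume \eqref{conv}, and take $\rho\equiv1$. Integrating by parts in \eqref{G} shows that $\int_0^T\cG\dt\to0$. Fix an odd function $l\in C_c^\infty(-1,1)$, not identically zero, with $yl(y)\ge0$. Then
\[
c_l:=\int_{-1}^1l'g=-\int_{-1}^1lg'>0,\qquad\|l(\vp_h)\|^2\ls\eps\cW(\vp_h).
\]

\emph{Step 1: $\kappa$ is bounded.} Choose $t_0<T$ and $a\in C_c^\infty(\Omega\times(0,t_0))$ with $\iint_\Gamma aV\ne0$. We use $g=\eps\zeta\cdot\nabla\vp_h-\zeta\cdot X+\omega g$ and integrate the first term by parts:
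\[
\int_\Omega a\,l'(\vp_h)\,g\,\pd_t\vp_h=-\eps\int_\Omega l(\vp_h)\div(a\zeta\,\pd_t\vp_h)+O\big(\sqrt{\eps\cG}\,\|\pd_t\vp_h\|\big).
\]
By \eqref{vel}, the time integral of the left-hand side tends to $c_l\iint_\Gamma aV\ne0$. By \eqref{stab}, that of the right-hand side is at most $C(\int_0^{t_0}\eps^3\|\nabla\pd_t\vp_h\|^2\dt)^{1/2}+o(1)$ in modulus. Hence
\begin{equation}\label{lower}
\liminf\int_0^{t_0}\eps^3\|\nabla\pd_t\vp_h\|^2\dt>0 .
\end{equation}
On the other hand, $\kappa\int_0^T\eps^3\|\nabla\pd_t\vp_h\|^2\dt=\sum_n\eps\|\nabla\delta\vp_h^n\|^2\ls1$. So $\kappa$ is bounded.

\emph{Step 2: the ratio $r_h$ tends to $1$ at suitable times.} By \eqref{conv}, \eqref{stab} and Chebyshev's inequality, we can choose times $t\in(t_0,T)$, $t\in I_n$, at which $\cG+\|m\|_{L^1}+\|\theta_h-\bth\|\to0$ and
\[
\|\delta\vp_h^n\|^2\ls\tau^2/\eps\ls\eps^3,\qquad\|\nabla\delta\vp_h^n\|^2\ls\tau/\eps\ls\eps,\qquad\|\delta\theta_h^n\|^2\ls\tau .
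\]
Given any subsequence, we pass to a further one along which $t\to t_*\in[t_0,T]$. The Gagliardo--Nirenberg inequality gives $\|\delta\vp_h^n\|_{L^4}\ls\eps^{3/4}$. Put $\phi=\vp_h(t)$, which is bounded in $L^4$ by \eqref{equi}. Then \eqref{QLip} and \eqref{equi} yield
\begin{equation}\label{lim}
Q(\vp_h^{n-1})^2\to C_0+\frac\sigma2|\Gamma(t_*)|,\qquad\frac\eps2\|\nabla\vp_h^n\|^2\to\frac\sigma2|\Gamma(t_*)| .
\end{equation}

Test \eqref{SAV:1} with the Ritz projection of $l(\phi)$. The gradient term is unchanged if we drop the projection. The projection error is $O(h\eps^{-1/2})$ in $L^2$, and $\|W'(\vp_h^{n-1})\|\ls1+\|\vp_h^{n-1}\|_{H^1}^3\ls\eps^{-3/2}$. So dropping the projection in the other terms costs $O(h\eps^{-3})=o(1)$. The terms containing $\delta\vp_h^n/\tau$ and $\theta_h^n$ tend to zero, since $\|l(\phi)\|\ls\sqrt\eps$. By $\eps\nabla\phi=g\zeta+X$ and \eqref{conc},
\[
\eps(\nabla\vp_h^n,\nabla l(\phi))=\frac1\eps\int_\Omega l'(\phi)g^2+o(1)\to c_l|\Gamma(t_*)| .
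\]
Where $l(\phi)\ne0$, we have $|W'(\vp_h^{n-1})-W'(\phi)|\ls|\delta\vp_h^n|+|\delta\vp_h^n|^3$. Using \eqref{conc} with $k=lg'/g$, we obtain
\[
\frac1\eps(W'(\vp_h^{n-1}),l(\phi))=\frac1\eps\int_\Omega l(\phi)g'(\phi)g+O(\eps)\to-c_l|\Gamma(t_*)| .
\]
Since $r_h^n$ is bounded, it follows that $r_h^n\to1$.

\emph{Step 3: conclusion.} By Step 2 and \eqref{lim}, $\frac\eps2\|\nabla\vp_h^n\|^2+|q_h^n|^2\to\sigma|\Gamma(t_*)|+C_0$. Lemma \ref{lem:comp} now gives $\kappa\int_0^{t_0}\eps^3\|\nabla\pd_t\vp_h\|^2\dt\to0$. With \eqref{lower} we conclude that $\kappa\to0$ along the chosen subsequence, and hence along the whole sequence.
\end{proof}

\section{Conclusion}
The first order SAV scheme for \eqref{model} is stable for all time steps, but it converges in energy to a moving Stefan front exactly when $\tau=o(\eps^2)$. The condition persists for $h=0$, so mesh refinement cannot remove it. At $\tau\sim\eps^2$, and while $2\bk\rho<1$, the scheme is a convergent method for the different problem \eqref{S}. There the auxiliary variable accumulates the past motion of the front and multiplies the surface tension by $\sqrt\rho$. The quantity $(q_h^n/Q(\vp_h^{n-1}))^{1/2}$ approximates this factor and can be monitored during a computation. It remains open to identify the limit for larger steps, and to find the optimal mesh condition.

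\end{document}
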